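\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tka}{\tilde{\kappa}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\tphi}{\tilde{\phi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\title{Stochastically-induced bistability by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McSweeney and Popovic proved that fast unbiased splitting makes a
two-species reaction system switch between its extreme states like a
two-state Markov chain. Their proof solves the birth--death recursions
for hitting probabilities and hitting times. We give a shorter proof,
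which applies Dynkin's formula to one convex function and one linear
function. It needs no restriction to unit jumps and it gives an error
bound. Their comparison of quasipotentials under slow splitting also
follows from convexity, without computing either quasipotential.
\end{abstract}

\section{Introduction}

The molecular content of a cell fluctuates because reactions fire at
random times (Elowitz et al.\ \cite{El}), and because molecules are
shared unevenly at division (Huh and Paulsson \cite{HP}). Errors of the
second kind need not favor any species, yet they can dominate the
dynamics. If they are frequent, they drive a system with two species
to a state in which one species is absent. The reactions keep
reintroducing the missing species, and once in a while it takes over.
The system is then bistable, whatever the equilibria of its
deterministic model.

McSweeney and Popovic \cite{MP} made this precise in their main
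theorem, Theorem~4.1 of that paper, for systems that move by unit
steps. They solve one recursion for the probability that an excursion
from the boundary crosses the state space, and a second for its mean
duration. They estimate the products of rate ratios that appear in both
solutions. Finally they assemble the switching time from a geometric
number of excursions. We know of no other proof of the theorem as
stated.

Related limits occur in several fields. The work closest to ours in
method is that of Grosskinsky et al.\ \cite{GRV} on the inclusion
process, which on two sites is the system $A\rightleftharpoons B$ with
Moran resampling. They use the test function $x(1-x)$ to confine the
process near the boundary, and the function $x$ to identify
subsequential limits through a martingale problem. Bernardin et al.\
\cite{BCCNP} treat diffusions with strong noise by means of the scale
function and a time change. In evolutionary game theory, Fudenberg and
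Imhof \cite{FI} and Wu et al.\ \cite{Wu} approximate stationary laws
under rare mutation by a chain on the pure states. General criteria for
such reductions are due to Beltr\'an and Landim \cite{BL} and Landim et
al.\ \cite{LMS}. None of these results is used below.

\subsection{Outline of results}

Our aim is a short proof of the fast splitting theorem, which is
Theorem~\ref{thm:fast} here. Unbiased splitting preserves the mean of a
linear function and increases the mean of a convex one. When splitting
is fast, there is a convex function of very small slope whose mean it
increases at rate at least $1$ in the whole interior. The reactions
hardly affect so flat a function, and the function has little room to
grow. Hence the process spends little time in the interior. The mean
displacement of the process must then come from the drift at the
boundary, and this determines the switching rate.

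Both steps are contained in Lemma~\ref{lem:main}. Stopped at the end of
an excursion, the lemma gives the excursion estimates of \cite{MP}.
Stopped at the opposite boundary, it gives the switching time.

The tools are classical. The bound on the interior time is a drift
argument in the manner of Foster \cite{Fo}, and the test function is a
sum of the functions $(x-i)^+$ familiar from Tanaka's formula. From
\cite{MP} we keep the observation that the time spent on the starting
boundary before a switch is exactly exponential.

The only other theorem in \cite{MP} compares two quasipotentials under
slow splitting. We reprove it in Section~\ref{sec:slow}, which is
independent of Section~\ref{sec:fast}.

\section{Description of the model}

The system holds $N$ molecules, of which $X_A(t)\in\{0,\ldots,N\}$ have
type $A$ and the rest have type $B$. We write $X_N=X_A/N$, and call
$\{1,\ldots,N-1\}$ the interior. The process $X_A$ is a Markov chain
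with generator $\calR+\calS$, where $\calR$ describes reactions and
$\calS$ describes splitting.

\subsection{Reaction dynamics}

Fix a finite set $\calI$ of integer triples $(a,b,\zeta)$ with
$a,b\ge0$, $-a\le\zeta\le b$ and $\zeta\ne0$. Each stands for the
reaction $aA+bB\to(a+\zeta)A+(b-\zeta)B$. We assume:
\begin{enumerate}
\item[(A1)] Rates follow mass action with the standard scaling. The
reaction $(a,b,\zeta)$ takes $i$ to $i+\zeta$ at rate
$\tka^{ab}_\zeta N^{1-a-b}(i)_a(N-i)_b$, where $\tka^{ab}_\zeta>0$ is a
constant and $(i)_a=i(i-1)\cdots(i-a+1)$.
\item[(A2)] Some reaction has $a=0$, and some reaction has $b=0$.
\end{enumerate}
Define the positive constants
\[
K=\sum_{(a,b,\zeta)\in\calI}|\zeta|\,\tka^{ab}_\zeta,\qquad
\tr_{01}=\sum_{(0,b,\zeta)\in\calI}\zeta\,\tka^{0b}_\zeta,\qquad
\tr_{10}=\sum_{(a,0,\zeta)\in\calI}|\zeta|\,\tka^{a0}_\zeta .
\]
Each rate in (A1) is at most $N\tka^{ab}_\zeta$, so
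\begin{equation}\label{eq:R}
|\calR f|\le Kc\qquad\text{whenever }|f(i+1)-f(i)|\le c/N\text{ for all }i.
\end{equation}
Let $F_N(i/N)$ be the value of $\calR f(i)$ for $f(i)=i/N$. Then
\begin{equation}\label{eq:F}
|F_N|\le K,\qquad F_N(0)=\tr_{01}+O(1/N),\qquad F_N(1)=-\tr_{10}+O(1/N).
\end{equation}

\subsection{Splitting and resampling}

In state $i$ a splitting event occurs at rate $\gamma(i,N)$ and leads to
state $y$ with probability $p_{i,y}$, so that
\[
\calS f(i)=\gamma(i,N)\sum_{y=0}^N p_{i,y}\bigl(f(y)-f(i)\bigr).
\]
We assume:
\begin{enumerate}
\item[(A3)] Splitting is unbiased: $\sum_y y\,p_{i,y}=i$ for every $i$.
In particular $p_{0,0}=p_{N,N}=1$.
\end{enumerate}
By (A3) and Jensen's inequality,
\begin{equation}\label{eq:S}
\calS f=0\ \text{ for affine }f,\qquad \calS f\ge0\ \text{ for convex }f.
\end{equation}

We write $\bP_j$ and $\bE_j$ for the chain started at $j$. Dynkin's
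formula for a finite chain states that, for every function $f$ and every
stopping time $\tau$ of finite mean,
\begin{equation}\label{eq:dynkin}
\bE_j f(X_A(\tau))-f(j)=\bE_j\int_0^\tau(\calR+\calS)f(X_A(s))\,ds .
\end{equation}

\section{Bistability under slow splitting}\label{sec:slow}

In this section all jumps are $\pm1$, and the splitting rate at $Nx$,
divided by $N$, converges to a function $v(x)\ge0$. In the notation of
\cite{MP} this is the regime $N\varepsilon_N^2\to1$, with
$v=\tilde\gamma^2\tilde\sigma^2$. The birth and death rates, divided by
$N$, converge to
\[
\tr_\pm(x)=c_\pm(x)+\tfrac12v(x),\qquad
c_\pm(x)=\sum_{(a,b,\pm1)\in\calI}\tka^{ab}_{\pm1}x^a(1-x)^b,
\]
and the limiting drift is $\tphi=c_+-c_-$. The local actions of the jump
process and of the small noise diffusion are, respectively,
\begin{align*}
\ell(x,y)&=\sup_\theta\bigl\{\theta y-\tr_+(x)(e^\theta-1)-\tr_-(x)(e^{-\theta}-1)\bigr\},\\
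L(x,y)&=\sup_\theta\bigl\{\theta y-\theta\tphi(x)-\tfrac12\theta^2v(x)\bigr\}.
\end{align*}
The quasipotentials $\imath_{x,z}$ and $I_{x,z}$ are the infima of
$\int_0^T\ell(\xi,\xi')$ and $\int_0^TL(\xi,\xi')$ over $T>0$ and
$C^1$ paths $\xi:[0,T]\to[0,1]$ from $x$ to $z$.

\begin{theorem}\label{thm:slow}
For all $x,z\in[0,1]$ we have $\imath_{x,z}\le I_{x,z}$.
\end{theorem}

\begin{proof}
Since $c_\pm\ge0$, $e^{\pm\theta}-1\ge\pm\theta$ and
$\cosh\theta-1\ge\theta^2/2$,
\[
\tr_+(e^\theta-1)+\tr_-(e^{-\theta}-1)
=c_+(e^\theta-1)+c_-(e^{-\theta}-1)+v(\cosh\theta-1)
\ge\theta\tphi+\tfrac12\theta^2v .
\]
Hence $\ell\le L$. Integrate along a path and take the infimum.
\end{proof}

Theorem~3.1 of \cite{MP} is the case in which $\tphi$ has a double-well
potential, $x$ is a stable equilibrium and $z$ is the unstable one. Where
$v>0$, our action is $L=(y-\tphi)^2/(2v)$. This is the normalization
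that gives the value $I_{x,z}=-2\int_x^z\tphi/v$ used there. The action
displayed in \cite{MP} is $2L$, for which the inequality follows a
fortiori.

\section{Bistability under fast splitting}\label{sec:fast}

\subsection{Switching between the boundaries}

We return to jumps of any size. Switching is described in \cite{MP} in
three ways: by excursions, by switching times and by occupation
measures. We recall the notation for each.

Let $r_{ij}$ be the jump rate of $X_A$ from $i$ to $j\ne i$. Let
$\tau_j$ be the hitting time of $j$, and $\tau_{0,N}=\tau_0\wedge\tau_N$.
For $j$ in the interior and $z\in\{0,N\}$, put
\[
\pi_{jz}=\bP_j[X_A(\tau_{0,N})=z],\qquad
e_{jz}=\bE_j[\tau_{0,N}\mid X_A(\tau_{0,N})=z].
\]

Let $T_0=\tau_0$. For $k\ge1$, let $T_k$ be the first time after
$T_{k-1}$ at which $X_A$ is at $N$ if $k$ is odd, and at $0$ if $k$ is
even. Put $\lambda_k=\tr_{01}$ for odd $k$ and $\lambda_k=\tr_{10}$ for
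even $k$. Let $J$ denote the Markov chain on $\{0,1\}$ that starts at
$0$ and has jump rates $\tr_{01}$ and $\tr_{10}$.

Finally, for a window length $\rho_N>0$, define probability measures on
$[0,1]$ by
\[
\nu^N_t(f)=\frac1{\rho_N}\int_t^{t+\rho_N}f(X_N(s))\,ds,\qquad
\nu_t(f)=f(J(t)).
\]
We measure distances between them in the Wasserstein metric $w$, which
metrizes weak convergence and is at most the total variation distance.

We first show that one test function is enough for all three
descriptions. Below, $N$ is large, and $C$ denotes constants that depend
only on the reaction system.

\begin{proposition}\label{prop:main}
Assume \textup{(A1)--(A3)}. Suppose there are numbers $\delta_N\to0$ and
functions $V=V_N$ on $\{0,\ldots,N\}$ such that
\begin{equation}\label{eq:V}
V(0)=0,\qquad 0\le V(i+1)-V(i)\le\frac{\delta_N}{N},\qquad
\calS V\ge1\ \text{ in the interior}.
\end{equation}
Put $d_N=\delta_N+1/N$. Then the following hold.
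\begin{enumerate}
\item[\textup{(i)}] \textup{(Excursions.)} The sum $N^{-1}\sum_jr_{0j}$
has a positive finite limit, and
\[
\sum_jr_{0j}\pi_{jN}\to\tr_{01},\qquad
\frac1N\sum_jr_{0j}e_{jN}\to0,\qquad
\sum_jr_{0j}e_{j0}\to0 .
\]
The same is true with the states $0$ and $N$ exchanged and $\tr_{10}$ in
place of $\tr_{01}$.

\item[\textup{(ii)}] \textup{(Switching times.)} There are independent
exponential variables $E_k$ with rates $\lambda_k$, on the probability
space of $X_A$, such that
\[
\bE|T_k-T_{k-1}-E_k|\le Cd_N,\qquad k\ge1.
\]
In particular $\bP[T_k-T_{k-1}>t]\to e^{-\lambda_kt}$ for all $t>0$.

\item[\textup{(iii)}] \textup{(Occupation measures.)} Let $X_A(0)=0$.
Then $X_N$ and $J$ can be coupled so that, for each $t$,
\[
D_N(t):=\int_0^t\mathbf 1\{X_N(s)\ne J(s)\}\,ds=O(d_N)\quad\text{in probability}.
\]
If $\rho_N\to0$ and $d_N/\rho_N\to0$, then
$(\nu^N_t)_{t\ge0}\Rightarrow(\nu_t)_{t\ge0}$ in Skorokhod's $M_1$
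topology.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses are symmetric in $A$ and $B$: by \eqref{eq:S}, the
function $i\mapsto V(N-i)-V(N)+\delta_Ni/N$ satisfies \eqref{eq:V} for
the chain $N-X_A$. So each estimate needs to be proved at one boundary
only.

Since $\calS V\ge1$, splitting can move the chain from every interior
state, and by (A3) it can move it in both directions. Together with
(A2), this shows that both boundaries can be reached from every state.
As the state space is finite, $\tau_0$ and $\tau_N$ have finite means.

Let $W(\tau)$ be the time spent at $0$ before $\tau$, and $U(\tau)$ the
time spent in the interior before $\tau$.

\begin{lemma}\label{lem:main}
If $K\delta_N\le1/2$, then for every state $j$ and every stopping time
$\tau\le\tau_N$,
\begin{align}
\bE_jU(\tau)&\le2\delta_N\,\bE_jX_N(\tau),\label{eq:U}\\
\bigl|\bE_jX_N(\tau)-j/N-F_N(0)\,\bE_jW(\tau)\bigr|&\le2K\delta_N\,\bE_jX_N(\tau).\label{eq:W}
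\end{align}
\end{lemma}

\begin{proof}
Before $\tau$ the chain is either at $0$ or in the interior. In the
interior, \eqref{eq:R} and \eqref{eq:V} give
$(\calR+\calS)V\ge1-K\delta_N\ge1/2$. At $0$ we have
$(\calR+\calS)V\ge0$, because $V$ is minimal there. Since
$0\le V(i)\le\delta_Ni/N$, formula \eqref{eq:dynkin} gives
\[
\tfrac12\bE_jU(\tau)\le\bE_jV(X_A(\tau))-V(j)\le\delta_N\bE_jX_N(\tau),
\]
which is \eqref{eq:U}. For $f(i)=i/N$ we have $\calS f=0$, and
\eqref{eq:dynkin} reads
\[
\bE_jX_N(\tau)-j/N=\bE_j\int_0^\tau F_N(X_N(s))\,ds.
\]
The time at $0$ contributes $F_N(0)\bE_jW(\tau)$ to the right side. The
time in the interior contributes at most $K\bE_jU(\tau)$ in absolute
value. Now \eqref{eq:W} follows from \eqref{eq:U}.
\end{proof}

(i) Apply the lemma with $j$ in the interior and $\tau=\tau_{0,N}$. Then
$W(\tau)=0$, $U(\tau)=\tau$ and $\bE_jX_N(\tau)=\pi_{jN}$, so
\[
\pi_{j0}e_{j0}+\pi_{jN}e_{jN}\le2\delta_N\pi_{jN},\qquad
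|\pi_{jN}-j/N|\le2K\delta_N\pi_{jN}.
\]
For fixed $j$ this gives $N\pi_{jN}\to j$, $e_{jN}\le2\delta_N$ and
$e_{j0}=O(\delta_N/N)$. By (A1), $r_{0j}$ vanishes outside a fixed
finite set of $j$, and $r_{0j}/N\to\sum_{b:(0,b,j)\in\calI}\tka^{0b}_j$.
All four limits follow.

(ii) Apply the lemma with $j=0$ and $\tau=\tau_N$. Now $X_N(\tau)=1$, so
with \eqref{eq:F} we get
\[
\bE_0U(\tau_N)\le2\delta_N,\qquad |\bE_0W(\tau_N)-1/\tr_{01}|\le Cd_N .
\]
The variable $W(\tau_N)$ is exponential. Indeed, it is the sum of the
i.i.d.\ exponential holding times at $0$ over the visits before
$\tau_N$, whose number is geometric and independent of these times.

Write $T_k-T_{k-1}=W_k+U_k$, where $W_k$ is the part spent on the
starting boundary and $U_k$ the part spent in the interior. By symmetry
and the strong Markov property, the $W_k$ are independent exponential
variables, $|\bE W_k-1/\lambda_k|\le Cd_N$ and $\bE U_k\le2\delta_N$.
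Put $E_k=W_k/(\lambda_k\bE W_k)$. This is exponential with rate
$\lambda_k$, and $\bE|W_k-E_k|=|\bE W_k-1/\lambda_k|$, which proves (ii).

(iii) Let $J$ jump at the times $S_k=E_1+\cdots+E_k$. Suppose
$X_N(s)\ne J(s)$ for some $s<S_m$. Then either $s$ lies between $T_k$
and $S_k$ for some $k\le m$, or $s<T_m$ and $X_A(s)$ is in the interior.
So $D_N(t)\le\sum_{k\le m}(|T_k-S_k|+U_k)$ on $\{S_m>t\}$. By (ii) and
Markov's inequality,
\[
\bP[D_N(t)>Md_N]\le\bP[S_m\le t]+Cm^2/M .
\]
The right side does not depend on $N$, and is small if we choose first
$m$ and then $M$ large. This proves the bound on $D_N(t)$.

Define $\bar\nu^N$ from $J$ as $\nu^N$ is defined from $X_N$. Then
\[
\sup_{s\le t}w(\nu^N_s,\bar\nu^N_s)\le D_N(t+1)/\rho_N\to0
\quad\text{in probability}.
\]
The $M_1$ distance on $[0,t]$ is the infimum of the uniform distances
between monotone parametrizations of the two graphs, with jumps filled
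in by segments \cite{Wh}. It is at most the uniform distance, so it
remains to treat $\bar\nu^N$. Fix a path of $J$ with no jump at $t$. For
small $\rho_N$, the path $\bar\nu^N$ on $[0,t]$ is $\nu$ with the jump at
each $S_k$ replaced by linear interpolation over $[S_k-\rho_N,S_k]$. Its
$M_1$ distance from $\nu$ is therefore at most $\rho_N$. Hence
$\bar\nu^N\Rightarrow\nu$, and so $\nu^N\Rightarrow\nu$.
\end{proof}

The topology in (iii) needs a comment. In \cite{MP} convergence is
asserted for some $\rho_N\to0$, without saying which Skorokhod topology
is meant. It cannot hold in $J_1$, because $\nu^N$ has continuous paths
and $\nu$ does not; the same obstruction is noted for diffusions in
\cite{BCCNP}. Part (iii) proves it in $M_1$, for instance with
$\rho_N=\sqrt{d_N}$. The coupling gives two further forms.
\begin{itemize}
\item If $d_N\ll\rho_N\ll h_N\to0$, the step process
$\nu^N_{h_N\lfloor s/h_N\rfloor}$ converges in $J_1$. The reason is that
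$J$ jumps in one of the sampled windows before time $t$ only with
probability $O(\rho_N/h_N)$.
\item For every choice of $\rho_N\to0$, Fubini's theorem bounds
$\int_0^tw(\nu^N_s,\nu_s)\,ds$ by
$D_N(t+1)+\rho_N\#\{k:S_k\le t+1\}$, which tends to $0$ in probability.
\end{itemize}

To obtain the main theorem, we only have to write down $V$. Let
\[
q_i=\gamma(i,N)\sum_yp_{i,y}(y-i)^+
\]
be the mean upward speed of splitting in state $i$.

\begin{theorem}\label{thm:fast}
Assume \textup{(A1)--(A3)}. If $q_i>0$ in the interior and
\[
\delta_N:=N\sum_{i=1}^{N-1}\frac1{q_i}\to0,
\]
then \textup{(i)--(iii)} of Proposition~\ref{prop:main} hold. In
particular they hold, with $\tr_{01}=\sum_{(0,b,1)\in\calI}\tka^{0b}_1$
and $\tr_{10}=\sum_{(a,0,-1)\in\calI}\tka^{a0}_{-1}$, if reactions and
splitting have increments $\pm1$, $\gamma(i,N)=\gamma(N)p_i$, and
\begin{equation}\label{eq:MP}
\frac{N}{\gamma(N)}\sum_{i=1}^{N-1}\frac1{p_i}\to0 .
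\end{equation}
\end{theorem}

\begin{proof}
Take
\[
V(x)=\sum_{i=1}^{N-1}\frac{(x-i)^+}{q_i}.
\]
Then $V(0)=0$, and the increments of $V$ lie between $0$ and
$\sum_i1/q_i=\delta_N/N$. Each summand is convex, so by \eqref{eq:S} it
contributes a nonnegative amount to $\calS V(j)$. For $j$ in the
interior, the summand $i=j$ contributes exactly $1$. Thus \eqref{eq:V}
holds. For increments $\pm1$ we have $q_i=\gamma(N)p_i/2$, so
\eqref{eq:MP} says that $\delta_N\to0$.
\end{proof}

The second assertion contains Theorem~4.1 of \cite{MP}. That theorem
assumes \eqref{eq:MP}, two further limits which follow from it, and
$p_i=O(1)$. Its conclusion is that conditions (30)--(32) of \cite{MP}
hold with $\omega_N=N$ and $\beta_N=1$, which is our (i). The limit laws
drawn from those conditions in Proposition~4.1 of \cite{MP} are in our
(ii) and (iii).

\subsection{Example: three splitting mechanisms}

Three mechanisms are introduced in \cite{MP}. The first is Moran
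resampling, with unit steps and $p_i=i(N-i)/N^2$. Here
$\delta_N=4N^2\gamma(N)^{-1}\sum_{i=1}^{N-1}1/i$, and we recover the
condition $\gamma(N)\gg N^2\ln N$ found there.

The other two have large jumps, so the theorem of \cite{MP} does not
cover them. Events occur at a constant rate $\gamma(N)$. In
Wright--Fisher resampling the new state is binomial with parameters $N$
and $i/N$. In hypergeometric splitting the contents are doubled, and $N$
of the $2N$ molecules are drawn without replacement.

The variances $\sigma_i^2$ of these two laws are $i(N-i)/N$ and
$i(N-i)/(2N-1)$. Their third central moments are $\sigma_i^2(1-2i/N)$
and, by the symmetry between the daughter cells, $0$. In both cases
$\sigma_i^2\ge i(N-i)/(2N)$, and the third central moment is at most
$\sigma_i^2$ in absolute value.

The classical formula for the mean fixation time of the Wright--Fisher
diffusion suggests using the entropy. Let $\psi(y)=y\ln y$ and
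$H(y)=\psi(y)+\psi(N-y)$. Since $\psi^{(4)}>0$, for $y\ge0$ and $i\ge1$,
\[
\psi(y)\ge\psi(i)+\psi'(i)(y-i)+\frac{(y-i)^2}{2i}-\frac{(y-i)^3}{6i^2}.
\]
Averaging this inequality and its mirror image over $p_{i,\cdot}$ gives,
in the interior,
\[
\calS H(i)\ge\gamma(N)\,\frac{\sigma_i^2}{3}\Bigl(\frac1i+\frac1{N-i}\Bigr)\ge\frac{\gamma(N)}6 .
\]
The increments of $H$ are at most $1+\ln N$ in absolute value. Hence
\[
V(i)=\frac6{\gamma(N)}\bigl(H(i)-H(0)+(1+\ln N)\,i\bigr)
\]
satisfies \eqref{eq:V} with $\delta_N=12N(1+\ln N)/\gamma(N)$. For both
mechanisms, (i)--(iii) hold as soon as $\gamma(N)\gg N\ln N$.

\section{Discussion}

The proof of Theorem~\ref{thm:fast} differs from the original one in
three respects.
\begin{itemize}
\item No recursion is solved and no product of rates is estimated. The
reactions enter only through the bound \eqref{eq:R} and their rates at
the boundary. This is why the size of the jumps plays no role.
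\item The switching time is not assembled from successful and
unsuccessful excursions. Inequality \eqref{eq:U} bounds their total
duration at once, so (ii) and (iii) do not rely on (i).
\item The switching rate is read off from the mean displacement. The
process $X_N$ has to advance by $1$, and almost all of its drift is
collected at $0$, at speed close to $\tr_{01}$.
\end{itemize}

Propositions~4.1 and~4.2 of \cite{MP}, which are stated for abstract
chains, are neither used nor reproved in that generality. We also do not
claim that our conditions on the splitting rate are necessary. They
force the process to sit exactly on the boundary for most of the time.
Staying near the boundary is a weaker requirement, and for the inclusion
process it holds without the logarithmic factor \cite{GRV}.

\end{document}
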